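\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title{Irreducibility of the Discrete Painlev\'e I Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

The discrete Painlev\'e I hierarchy is a sequence of difference equations, of orders $2,4,6,\dots$, that share one linear deformation problem. Cresswell and Joshi proposed that its members be regarded as higher-order Painlev\'e equations. We prove that each member has the property for which the Painlev\'e equations were sought: its general solution is a new transcendent. For the member of order $2m$, and for all values of its parameters, the general solution has transcendence degree $0$ or $2m$ over every difference field containing $\C(n)$. Hence it cannot be built from solutions of equations of lower order and of linear equations. We also prove singularity confinement for every member and find the degrees of its iterates exactly.

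\section{Introduction}

This paper concerns the difference equations
\begin{equation}
\sum_{k=0}^m t_kR_{k,n}=\zeta_n,\qquad \zeta_n=an+b+c(-1)^n,\qquad t_m=1,
\label{hier}
\end{equation}
where $m\ge1$ and $R_{k,n}$ is a polynomial in $\alpha_{n-k},\dots,\alpha_{n+k}$, defined in section 2. The first two are $R_{0,n}=\alpha_n$ and $R_{1,n}=\alpha_n(\alpha_{n-1}+\alpha_n+\alpha_{n+1})$, so the case $m=1$ is the first discrete Painlev\'e equation (dP$_{\rm I}$). For $a\neq0$, equation (\ref{hier}) is the member of order $2m$ of the dP$_{\rm I}$ hierarchy.

Cresswell and Joshi \cite{CJ} obtained this hierarchy from a single linear problem. They wrote it out for $m\le3$, computed continuum limits for $m\le2$, and proposed on this evidence that it consists of discrete higher-order Painlev\'e equations (see also \cite{CJ2}). The same equations arise for orthogonal polynomials and matrix models \cite{FIK}. A recursion valid for all $m$ is given by Long, Tang and Min \cite{LTM}.

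A linear problem and a continuum limit do not show that an equation defines new functions. For the first Painlev\'e equation, that was proved by K.~Nishioka \cite{KN} and Umemura \cite{Um}, and the property is called irreducibility. S.~Nishioka formulated a discrete version and proved it for $q$-Painlev\'e equations \cite{SN1,SN2}. Casale and Davy \cite{CD} deduced it for the second discrete Painlev\'e equation from the continuum limit. These results all concern equations of order two. For higher orders, irreducibility has been conjectured in the continuous case \cite{JM}, and we know of no proof for any member of (\ref{hier}) with $m\ge2$.

More is known about integrability. Degrees grow at most quadratically for second-order discrete Painlev\'e equations \cite{Tak}. Fourth-order maps, including the autonomous ($a=c=0$) case of $m=2$, are studied in \cite{JV,CT}. Hone, Roberts and Vanhaecke \cite{HRV} solved the autonomous maps of every order by means of Hankel determinants and hyperelliptic Jacobians. Rains \cite{Rains} has given a general geometric theory of discrete isomonodromy transformations.

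To state our main result, we recall that a difference field is a field with an automorphism $\sigma$. Because of the term $(-1)^n$, we take $\sigma$ to be the shift by two steps and think of $n$ as even. All our difference fields contain $K=\C(n)$, with $\sigma n=n+2$. A \emph{solution} is a point $x=(\alpha_{n-m},\dots,\alpha_{n+m-1})$ in such a field for which $\sigma x$ is obtained from $x$ by two steps of (\ref{hier}). It is \emph{general} if its $2m$ coordinates are algebraically independent over $K$.

\begin{theorem}\label{main}
Let $m\ge1$ and $a\ne0$, and let $b,c,t_0,\dots,t_{m-1}$ be any complex numbers. If a general solution $x$ of (\ref{hier}) and a difference field $E$ lie in a common difference field, then $\trdeg_EE(x)$ is $0$ or $2m$.
\end{theorem}

\begin{cor}\label{tower}
Let $K=E_0\subset E_1\subset\dots\subset E_r$ be difference fields. Suppose that each $E_{i+1}$ either has transcendence degree less than $2m$ over $E_i$, or is generated over $E_i$ by a solution of a linear system $\sigma y=Ly$, where $L$ is an invertible matrix over $E_i$ of any size. Then $E_r$ contains no general solution of (\ref{hier}).
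\end{cor}

The proof uses the following exact form of singularity confinement \cite{GRP}. Here $\xi$ is a system of $2m$ weighted coordinates, defined in section 2, that is birationally equivalent to the initial values $\alpha_{1-m},\dots,\alpha_m$.

\begin{theorem}\label{degrees}
Suppose that $\zeta_j\ne0$ for $j\ge1$ (the case $a=0$ is allowed). There are irreducible, pairwise coprime polynomials $\Delta_1,\Delta_2,\dots$ in $\xi$, with $\Delta_N$ of weighted degree $\lfloor(N+1)^2/4\rfloor$, such that
\begin{equation}
\alpha_N=\frac{\Delta_N\Delta_{N-3}}{\Delta_{N-1}\Delta_{N-2}}\quad(N\ge1),\qquad \Delta_0=\Delta_{-1}=\Delta_{-2}=1.
\label{tau}
\end{equation}
Thus, for every $m$, the numerator and denominator of $\alpha_N$ have weighted degrees exactly $\binom N2+1$ and $\binom N2$.
\end{theorem}

In section 2, we construct the hierarchy in a form suited to all $m$. Theorem \ref{degrees} is proved in section 3. In section 4, we show that the variational equation along the general solution has no invariant subspace. These two facts are combined in section 5 to give Theorem \ref{main}, and section 6 discusses its scope.

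\section{Construction of the hierarchy}

This section collects the identities that we need. They are essentially known \cite{CJ,FIK,LTM}, and we derive them for completeness.

Define power series in $z^{-1}$ by
\[
u_n=\frac1{1-\alpha_nu_{n+1}/z},\qquad v_n=\frac1{1-\alpha_{n-1}v_{n-1}/z},\qquad e_n=\frac{\alpha_nu_{n+1}v_n}{z},
\]
\[
R_n=\frac{e_n}{1-e_n}=\sum_{k\ge0}R_{k,n}z^{-k-1}.
\]
Then $R_{k,n}$ is homogeneous of degree $k+1$ in $\alpha_{n-k},\dots,\alpha_{n+k}$. The two extreme variables occur only in the terms $\alpha_n\alpha_{n\pm1}\cdots\alpha_{n\pm k}$. So (\ref{hier}) defines a birational map for all values of the parameters. The equations of \cite{CJ} correspond to $t_k=c_{k+2}/c_{m+2}$ and $(a,b,c)=(-1,c_1,c_0)/c_{m+2}$.

Put $G_n=(1/u_n+1/v_n-1)^{-1}$. Since $G_n^{-1}=(1-e_n)/v_n=(1-e_{n-1})/u_n$, we have
\begin{gather}
G_n=v_n(1+R_n)=u_n(1+R_{n-1})=1+R_n+R_{n-1},\label{G}\\
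zR_n(1+R_n)=\alpha_nG_nG_{n+1}.\label{quad}
\end{gather}
The difference of (\ref{quad}) at $n$ and $n-1$, divided by $G_n$, is
\[
z(R_n-R_{n-1})=\alpha_nG_{n+1}-\alpha_{n-1}G_{n-1}.
\]
Let $t(z)=\sum t_kz^k$ and $\kappa_n=an+b$. Writing $[\,\cdot\,]_+$ for the polynomial part, define
\[
p_n=[tG_n]_+,\qquad \rho_n=[zt(R_n+\tfrac12)]_+-\kappa_n .
\]
The polynomials $p_n$ and $2\rho_n$ are monic, of degrees $m$ and $m+1$. Equation (\ref{hier}) says that $\rho_n(0)=c(-1)^n$. The identities above then give
\begin{equation}
\rho_n+\rho_{n-1}=zp_n,\qquad \rho_n-\rho_{n-1}+a=\alpha_np_{n+1}-\alpha_{n-1}p_{n-1}.
\label{AB}
\end{equation}
With $z=\lambda^2$ and $D=-a\lambda\partial_\lambda$, these are the compatibility conditions $A_{n+1}M_n=DM_n+M_nA_n$ of the linear problem $\Psi_{n+1}=M_n\Psi_n$, $D\Psi_n=A_n\Psi_n$, where
\[
M_n=\begin{pmatrix}\lambda&-\alpha_n\\1&0\end{pmatrix},\qquad
A_n=\begin{pmatrix}\rho_n&-\lambda\alpha_np_{n+1}\\ \lambda p_n&-\rho_n\end{pmatrix}.
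\]

Let $Q_n=\rho_n^2-z\alpha_np_np_{n+1}$. Multiplying (\ref{quad}) by $zt^2$ and comparing polynomial parts gives $Q_n=(zt/2-\kappa_n)^2+O(z^m)$. Also, (\ref{AB}) gives $Q_n-Q_{n-1}=-azp_n$. Hence
\begin{equation}
Q_n=\tfrac14z^2t^2-\kappa_nzt+c^2+zH_n,\qquad H_n-H_{n-1}=a(t-p_n),
\label{Q}
\end{equation}
where $H_n$ is a polynomial in $z$ of degree less than $m$.

As phase space at time $n$ we take the affine space $U_n$ with coordinates
\[
\xi=(R_{k,n-1},R_{k,n})_{0\le k<m}.
\]
These are related birationally, in a triangular way, to $\alpha_{n-m},\dots,\alpha_{n+m-1}$. They are affinely equivalent to the free coefficients of $\rho_{n-1}$ and $\rho_n$. We give $R_{k,n}$ the weight $k+1$. All our formulas are homogeneous if $z$ has weight $1$, $t_k$ has weight $m-k$, and $a,b,c$ have weight $m+1$.

By (\ref{Q}), $\alpha_np_{n+1}$ is the polynomial part of $(\rho_n^2-(zt/2-\kappa_n)^2)/(zp_n)$. So $A_n$ is polynomial on $U_n$. In the same way, $\alpha_np_n$ is polynomial on $U_{n+1}$. It follows from (\ref{AB}) that \emph{one step of (\ref{hier}) is an isomorphism between the open subsets $\alpha_n\ne0$ of $U_n$ and $U_{n+1}$.} Its Jacobian determinant is a unit of weight zero in the ring of polynomials in $\xi$, $1/\alpha_n$ and the parameters. It is therefore a nonzero constant.

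\section{Singularity confinement and degree growth}

Here we prove Theorem \ref{degrees}. The parameters may lie in any algebraically closed field of characteristic zero. Hankel determinants were used for the autonomous maps in \cite{HRV}, and the Riccati equation below is of Laguerre--Hahn type \cite{Mag}. Coprimeness as a form of confinement is due to Kanki \emph{et al} \cite{KMMT}.

\subsection{Hankel determinants}

If $W/\lambda$ is the ratio of the two components of $\Psi_n$, then
\begin{equation}
2azW'=p_nW^2-(2\rho_n-a)W+z\alpha_np_{n+1},
\label{ric}
\end{equation}
where the prime denotes $d/dz$. By (\ref{AB}), the transformation
\begin{equation}
W_{n+1}=z(1-\alpha_n/W_n)
\label{mob}
\end{equation}
takes solutions at $n$ to solutions at $n+1$.

Since $2\rho_n$ is monic, (\ref{ric}) has a unique solution $W_n$ in powers of $z^{-1}$. It begins with $\alpha_n$, and its coefficients are polynomial on $U_n$. By uniqueness these series satisfy (\ref{mob}), so $W_n=\alpha_nu_{n+1}$. Therefore the coefficients of
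\[
u_1=\frac{1}{1-W_1/z}=\sum_{k\ge0}\mu_kz^{-k}
\]
are polynomials on $U_1$. Define
\[
\Delta_{2k}=\det(\mu_{i+j})_{0\le i,j\le k},\qquad \Delta_{2k-1}=\det(\mu_{i+j+1})_{0\le i,j<k}.
\]
Then (\ref{tau}) is the classical formula for the coefficients of the Stieltjes continued fraction $u_1$ \cite{Wall}.

The polynomial $\Delta_N$ is homogeneous of weight $\lfloor(N+1)^2/4\rfloor$ in $\xi$ and the parameters. Its part of that weight in $\xi$ alone is its value when $a,b,c,t_0,\dots,t_{m-1}$ vanish. This value is a monomial in $\alpha_1,\dots,\alpha_N$, which are nonzero rational functions because the map remains birational. So $\Delta_N$ has the degree stated in Theorem \ref{degrees}.

\subsection{The singularity pattern}

\begin{lemma}\label{conf}
Suppose that $\zeta_n\zeta_{n+3}\ne0$. Along the hyperplane $\alpha_n=0$ of $U_n$, the functions $\alpha_n,\dots,\alpha_{n+3}$ have orders $1,-1,-1,1$. Near the generic point of this hyperplane, the map from $U_n$ to $U_{n+4}$ is an isomorphism, and it takes the hyperplane to $\alpha_{n+3}=0$.
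\end{lemma}

\begin{proof}
We may take $n=1$. The orders are found as follows.
\begin{itemize}
\item For $m=1$, put $\alpha_1=\epsilon$. Then $\alpha_2=\zeta_1/\epsilon+O(1)$ and $\alpha_3=-\zeta_1/\epsilon+O(1)$. Since $\zeta_4=\zeta_3+\zeta_2-\zeta_1$, we get $\alpha_4=-\zeta_4\epsilon/\zeta_1+O(\epsilon^2)$.
\item For $m\ge2$, equation (\ref{G}) gives $R_1=(u_1-1)(1+R_0)$. Thus
\[
R_{0,1}=\mu_1,\quad R_{1,1}=\mu_2+\mu_1R_{0,0},\quad R_{2,1}=\mu_3+\mu_2R_{0,0}+\mu_1R_{1,0}.
\]
Modulo $\alpha_1=\mu_1$, we have $\Delta_2\equiv R_{1,1}$ and $\Delta_3\equiv-R_{1,1}^2$. Modulo $\mu_1$ and $\mu_2$, we have $\Delta_4\equiv-R_{2,1}^2$. Here $R_{2,1}$ is a coordinate if $m\ge3$, and $R_{2,1}\equiv\zeta_1$ if $m=2$. So $\alpha_1=\Delta_1$ divides none of $\Delta_2,\Delta_3,\Delta_4$, and (\ref{tau}) gives the orders.
\end{itemize}
In both cases $\alpha_2+\alpha_3$ is regular along the hyperplane, because $\alpha_1\alpha_2$ is a unit and $\alpha_1\alpha_2(\alpha_2+\alpha_3)=\mu_3-\alpha_1^3-2\alpha_1^2\alpha_2$. Hence
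\[
M=M_4M_3M_2M_1=\begin{pmatrix}z^2-(\alpha_2+\alpha_3+\alpha_4)z+\alpha_2\alpha_4&-\lambda\alpha_1(z-\alpha_3-\alpha_4)\\ \lambda(z-\alpha_2-\alpha_3)&-\alpha_1(z-\alpha_3)\end{pmatrix}
\]
is regular, and its determinant $\alpha_1\alpha_2\alpha_3\alpha_4$ is a unit. So $A_5=(MA_1+DM)M^{-1}$ is regular. The entries of $A_5$ give the coordinates of $U_5$. A birational map that is regular at a point, with nonzero Jacobian, is an isomorphism near that point. Finally, $\alpha_4$ vanishes on the image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
Let $\ord$ be the order of vanishing along an irreducible hypersurface of $U_1$, and follow this hypersurface forwards. Suppose that it has become a hypersurface of $U_n$, and that $\Delta_{n-1},\Delta_{n-2},\Delta_{n-3}$ have order zero. This holds for $n=1$.

If it is not the hyperplane $\alpha_n=0$, then $\ord\Delta_n=0$ and the same situation holds in $U_{n+1}$. If it is that hyperplane, then Lemma \ref{conf} and (\ref{tau}) show that $\Delta_n,\dots,\Delta_{n+3}$ have orders $1,0,0,0$, and the same situation holds in $U_{n+4}$.

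Thus $\ord\Delta_N=0$ unless $\ord$ is the valuation of the hyperplane $\alpha_N=0$ of $U_N$, in which case $\ord\Delta_N\le1$. So $\Delta_N$ has at most one prime factor, which is simple. As $\Delta_N$ is not constant, it is irreducible. The $\Delta_N$ have distinct degrees and are therefore pairwise coprime.
\end{proof}

A fixed birational change of coordinates alters degrees by at most a constant factor. So the degree of $\alpha_N$ in the original initial values lies between two positive multiples of $N^2$.

\section{The variational equation}

From now on $a\ne0$. We count indices from a variable even $n$, so that $\alpha_j$ stands for $\alpha_{n+j}$ and $\kappa=an+b$ is an indeterminate. The general solution generates the field $F=K(\xi)$, where $\xi$ are the coordinates of $U_0$. We have $\sigma\kappa=\kappa+2a$ and $\sigma\xi=\Phi(\xi)$, where $\Phi$ is the two-step map.

Let $\delta$ be the differential with respect to $\xi$, and let $V$ be the $F$-vector space with basis $\delta\xi_1,\dots,\delta\xi_{2m}$. The action $\sigma(f\,\delta g)=\sigma f\,\delta(\sigma g)$ on $V$ is the variational equation. Variational equations were used to test irreducibility of second-order ODEs by Casale and Weil \cite{CW}. Our goal in this section is the following.

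\begin{prop}\label{var}
If $F'$ is a difference field algebraic over $F$, then the only $\sigma$-invariant subspaces of $V\otimes_FF'$ are $0$ and the whole space.
\end{prop}

We shall solve the variational equation formally for large $n$ in terms of periods of a hyperelliptic curve. The monodromy of these periods then excludes invariant subspaces.

\subsection{The autonomous limit}

Let $s$ be a new variable with $\sigma s=s$, and multiply each quantity of weight $w$ by $s^w$. The parameters $t_k,c,a,\kappa$ become
\[
s^{m-k}t_k,\qquad s^{m+1}c,\qquad \hbar=s^{m+1}a,\qquad \nu=s^{m+1}\kappa .
\]
In the rest of this section all symbols refer to the rescaled system. Then $F(s)=F_0(s)$, where $F_0=\C(\nu,\xi)$, and $\sigma$ extends to $F_0((s))$.

A bar denotes the value at $s=0$. Thus $\bar\sigma$ is two steps of the autonomous equation $R_{m,j}=\nu$. We drop the index $0$ from $p_0,\rho_0,Q_0,H_0$ and write $H=\sum_{i<m}h_iz^i$. By (\ref{Q}),
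\begin{equation}
\sigma\nu=\nu+2\hbar,\qquad \sigma h_i=h_i+\hbar\phi_i+O(s^{m+2}),\qquad \phi_i\in F_0 .
\label{slow}
\end{equation}
So $\bar\sigma$ preserves the curve
\[
\Sigma:\quad y^2=\bar Q(z)=\tfrac14z^{2m+2}-\nu z^{m+1}+z\bar H(z),
\]
which has genus $m$ for generic $(\nu,\bar h)$. Let $\iota$ be its involution $y\mapsto-y$. Let $O$ be the branch point over $z=0$, and let $\infty_\pm$ be the points where $y\sim\pm z^{m+1}/2$.

The following description of the level sets of $(\nu,\bar h)$, which we call fibres, is standard (compare \cite{HRV}). Let $\cD_0$ be the divisor of the points $(q_k,y_k)$, where $q_1,\dots,q_m$ are the roots of $\bar p$ and $y_k=\bar\rho(q_k)$. A generic effective divisor of degree $m$ determines $\bar p$, and then $\bar\rho$ by interpolation, since $\bar\rho(0)=0$. So a generic fibre is birational to the Jacobian of $\Sigma$.

Define $\cD_j$ similarly from $\bar p_j$ and $\bar\rho_j$. The function $y-\bar\rho_j$ has divisor
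\[
O+\cD_j+\iota\cD_{j+1}-m\infty_+-(m+1)\infty_- .
\]
Hence $\cD_{j+1}\sim\cD_j+O-\infty_-$, and $\bar\sigma$ acts on the Jacobian by translation.

\begin{lemma}\label{mono}
(i) No subgroup of finite index in the monodromy group of the family $\Sigma$ preserves a proper nonzero subspace of $H_1(\Sigma,\C)$.

(ii) On a very general fibre, the translation $\bar\sigma$ generates a Zariski dense subgroup of the Jacobian.
\end{lemma}

\begin{proof}
Part (i) is a classical argument (compare \cite{AC}). The family contains the pencil $y^2=z(z^{2m+1}/4+z+\bar h_0)$. The polynomial $z^{2m+1}/4+z$ has $2m$ distinct nonzero critical values. Loops around the corresponding values of $\bar h_0$ give vanishing cycles $\beta_1,\dots,\beta_{2m}$. They also give $2m$ transpositions that act transitively on the $2m+1$ nonzero branch points, and so form a tree.

Now $H_1(\Sigma,\Z/2)$ is the group of even sets of branch points modulo complementation. The edges of the tree are a basis of it, and adjacent edges have odd intersection number. So the $\beta_i$ span $H_1(\Sigma,\C)$, and their intersection graph is connected.

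A subspace $S$ preserved by a subgroup of finite index is preserved by a power of each Picard--Lefschetz transformation $\gamma\mapsto\gamma\pm(\gamma\cdot\beta_i)\beta_i$. Thus each $\beta_i$ lies in $S$ or is orthogonal to $S$. By connectedness, either all of them lie in $S$ or all are orthogonal to it. This proves (i).

By (i), the generic Jacobian is geometrically simple, since an abelian subvariety would be defined over a finite cover of the base. By Theorem \ref{degrees}, $\bar\sigma$ has infinite order. This proves (ii).
\end{proof}

Fix a small polydisc $B$ about a generic point of the $(\nu,\bar h)$-space. Let $\cR$ be the field generated by $F_0$ and the meromorphic functions of $(\nu,\bar h)\in B$. Its elements are rational along the fibres. The action of $\sigma$ extends to $\cR((s))$ by Taylor expansion. By Lemma \ref{mono}(ii), an element of $\cR$ fixed by $\bar\sigma$ is a meromorphic function on $B$.

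\subsection{Formal conserved quantities}

We use WKB periods, which are familiar conserved quantities for the continuous Painlev\'e equations (see, for example, \cite{Iw}).

The Riccati equation (\ref{ric}) at index $0$ now has $\hbar$ in place of $a$. It has a unique solution $W$ in powers of $s$ with leading term
\[
\bar W=\frac{\bar\rho+y}{\bar p}=\frac{z\bar\alpha_0\bar p_1}{\bar\rho-y}.
\]
Its coefficients are rational functions on $\Sigma$, defined over $F_0$. They are found by a recursion in which one divides only by $2(\bar p\bar W-\bar\rho)=2y$. Put $Y=pW-\rho$. Then (\ref{ric}) reads
\begin{equation}
Y^2=Q+\hbar p(2zW'-W).
\label{Y}
\end{equation}
For a cycle $\gamma$ on $\Sigma$ that avoids the poles, define
\[
\Pi_\gamma=\oint_\gamma Y\,\frac{dz}z .
\]
This is a formal series in $s$ whose coefficients are local analytic functions of $(\nu,\xi)$.

Define $W_j$ and $Y_j=p_jW_j-\rho_j$ from $W_0=W$ by (\ref{mob}). Equations (\ref{AB}) and (\ref{ric}) give $Y_{j+1}-Y_j=\hbar(1-2zW_j'/W_j)$. In particular $\bar Y_2=y$, so $Y_2=\sigma Y$ by uniqueness. Therefore $(\sigma Y-Y)\,dz/z=-2\hbar\,d\log(W_0W_1/z)$, and
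\begin{equation}
\sigma\Pi_\gamma-\Pi_\gamma\in4\pi i\hbar\,\Z .
\label{cons}
\end{equation}

Next we expand $\Pi_\gamma$. From (\ref{Y}),
\[
Y\frac{dz}z=\sqrt Q\,\frac{dz}z+\hbar\Big(d\log\frac{y}{\bar p\sqrt z}+\vartheta\Big)+O(s^{m+2}),
\]
where
\begin{equation}
\vartheta=\Big(\bar\rho'-\frac{\bar\rho}{2z}-\frac{\bar\rho\,\bar p'}{\bar p}\Big)\frac{dz}y
=\Big(\frac{z^m}4+T(z)-\sum_{k=1}^m\frac{y_k}{z-q_k}\Big)\frac{dz}y
\label{vth}
\end{equation}
and $T$ is a polynomial over $F_0$ of degree less than $m$. Thus, apart from a constant multiple of $\hbar$,
\begin{equation}
\Pi_\gamma=I_\gamma(\nu,h,s)+\hbar\theta_\gamma+O(s^{m+2}),\qquad I_\gamma=\oint_\gamma\sqrt Q\,\frac{dz}z,\qquad\theta_\gamma=\oint_\gamma\vartheta .
\label{exp}
\end{equation}
The derivatives $\partial\bar I_\gamma/\partial h_i=\frac12\oint_\gamma z^i\,dz/y$ are periods of a basis of holomorphic differentials.

On a fibre, $\theta_\gamma$ is multivalued, and its differential is a rational $1$-form. The form $\vartheta$ has residues $\mp1$ at $(q_k,\pm y_k)$, and $\iota$ acts as $-1$ on homology. Hence, when one point $(q_k,y_k)$ runs round a cycle $\beta$, the function $\theta_\gamma$ changes by
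\begin{equation}
\pm4\pi i\,\gamma\cdot\beta,
\label{incr}
\end{equation}
with a sign fixed by the orientation conventions.

\begin{lemma}\label{frame}
Let $\omega_1,\dots,\omega_{2m}$ be a basis of the de Rham cohomology of $\Sigma$ over $\C(\nu,\bar h)$. There is a basis $\eta_1,\dots,\eta_{2m}$ of $V\otimes F_0((s))$ such that, for every $\gamma$,
\begin{equation}
\delta\Pi_\gamma=\sum_j\Big(\oint_\gamma\omega_j\Big)\eta_j,\qquad \sigma(\delta\Pi_\gamma)=\delta\Pi_\gamma .
\label{flat}
\end{equation}
\end{lemma}

\begin{proof}
We first show that the residues of $Y\,dz/z$ do not depend on $\xi$. Subtracting from (\ref{Y}) its image under $\iota$ gives
\[
(Y+Y^\iota)\frac{dz}z=\hbar\,d\log\frac{(W-W^\iota)^2}z .
\]
So the residues at any point and at its image under $\iota$ add up to an element of $\hbar\Z$. This settles the branch points.

The other possible poles are $(q_k,\pm y_k)$ and $\infty_\pm$, and it suffices to treat one point of each pair. The second formula for $\bar W$ and the recursion show that $W$ is regular at $(q_k,-y_k)$ and at $\infty_-$. At $(q_k,-y_k)$ the residue is therefore zero. At $\infty_-$, equations (\ref{Y}) and (\ref{Q}) give $Y=-zt/2+\nu+O(1/z)$, so the residue is $-\nu$.

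It follows that the coefficients of $\delta Y\,dz/z$ are differentials without residues, defined over $F_0$. Expressing their classes in the basis $\omega_j$ gives the first formula in (\ref{flat}). The second follows from (\ref{cons}).

It remains to see that the $\delta\Pi_\gamma$ span the whole space. Use $h_i$ and $q_k$ as coordinates. Since $I_\gamma$ does not involve $q_k$,
\[
\delta\Pi_\gamma=\sum_i\Big(\oint_\gamma\frac{z^i\,dz}{2y}+O(s)\Big)\delta h_i+\hbar\sum_k\Big(\oint_\gamma\frac{\partial\vartheta}{\partial q_k}+O(s)\Big)\delta q_k .
\]
So we need the $2m$ differentials $z^i\,dz/y$ and $\partial\vartheta/\partial q_k$ to be independent in cohomology. By (\ref{vth}), $\partial\vartheta/\partial q_k$ has double poles at the two points over $q_k$ and no other poles.

Suppose that a linear combination of these differentials equals $df$. We may take $f$ to be odd under $\iota$, and then $f=y\,r(z)/\bar p(z)$ for a polynomial $r$. Regularity at $\infty_\pm$ forces $r=0$. The double poles then show that no $\partial\vartheta/\partial q_k$ occurs, so the combination is trivial.
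\end{proof}

\subsection{Formal first integrals}

The $\Pi_\gamma$ are multivalued along the fibres. We now show that there are no single-valued conserved quantities.

\begin{lemma}\label{const}
Every element of $\cR((s))$ fixed by $\sigma$ lies in $\C((s))$.
\end{lemma}

\begin{proof}
It is enough to show that a fixed element $f\in\cR[[s]]$ has $\bar f\in\C$, for we can then subtract $\bar f$, divide by $s$ and repeat.

Since $\bar f$ is fixed by $\bar\sigma$, we have $\bar f=g_0(\nu,\bar h)$ with $g_0$ meromorphic on $B$. By (\ref{slow}), $g_0(\nu,h)$ is fixed by $\sigma$ modulo $s^{m+1}$. So we can apply the same argument to $(f-g_0(\nu,h))/s$, and continue until we reach
\[
f=\sum_{j=0}^ms^jg_j(\nu,h)+\hbar f_1+O(s^{m+2}),\qquad f_1\in\cR .
\]
Put $X=2\partial_\nu+\sum\phi_i\partial_{h_i}$. The terms of order $\hbar$ in $\sigma f=f$ and in (\ref{cons}) give
\begin{equation}
\bar\sigma f_1-f_1+Xg_0=0,\qquad \bar\sigma\theta_\gamma-\theta_\gamma+X\bar I_\gamma=\text{const}.
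\label{cohom}
\end{equation}

Choose a canonical homology basis $\gamma_1,\dots,\gamma_m,\beta_1,\dots,\beta_m$. The matrix $(\partial\bar I_{\gamma_k}/\partial h_i)$ is invertible. So there are meromorphic functions $\ell_k$ on $B$ with
\[
\frac{\partial g_0}{\partial h_i}=\sum_k\ell_k\frac{\partial\bar I_{\gamma_k}}{\partial h_i}\qquad(0\le i<m).
\]
Let $\Theta=f_1-\sum\ell_k\theta_{\gamma_k}$. The $\phi_i$ cancel when we combine the equations (\ref{cohom}), so $\bar\sigma\Theta-\Theta$ is locally constant on each fibre.

On a very general fibre, $d\Theta$ is thus a rational $1$-form fixed by $\bar\sigma$. By Lemma \ref{mono}(ii) it is fixed by all translations, and so it is holomorphic. Restrict it to the copy of $\Sigma$ traced out by $(q_1,y_1)$, with the other points fixed and generic. By (\ref{incr}), its periods over $\gamma_1,\dots,\gamma_m$ vanish. Hence it is zero.

Its period over $\beta_k$ is $\pm4\pi i\ell_k$, so every $\ell_k$ vanishes. Therefore $g_0$ does not depend on $h$, and $f_1=\Theta$ is constant on the fibres. The first equation in (\ref{cohom}) now gives $\partial_\nu g_0=0$.
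\end{proof}

\begin{proof}[Proof of Proposition \ref{var}]
Suppose that there is an invariant subspace of dimension $d$, with $0<d<2m$. Extend $\sigma$ to an algebraic closure of $F$. It permutes the conjugates of this subspace over $F$, say $r$ in number. The product of their Pl\"ucker vectors can be scaled to give a nonzero element $\Xi$ of ${\rm Sym}^r(\Lambda^dV)$, and $\sigma\Xi$ is proportional to $\Xi$.

As $\gamma$ runs through a homology basis, the $\delta\Pi_\gamma$ form a basis of $V\otimes\cR((s))$ fixed by $\sigma$. The ratios of the coordinates of $\Xi$ in this basis are fixed by $\sigma$. By Lemma \ref{const} they lie in $\C((s))$.

In the basis $\eta_j$, the coordinates of $\Xi$ lie in $F_0((s))$. After multiplying by a power of $s$, they have the form $\bar\Xi+O(s)$, where $\bar\Xi\ne0$ has entries in $F_0$. The two bases are related by the period matrix in (\ref{flat}), which does not involve $s$. So the period matrix takes $\bar\Xi$ to a multiple of a constant tensor
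\[
C\in{\rm Sym}^r\big(\Lambda^dH_1(\Sigma,\C)\big),\qquad C\neq0 .
\]
Since $\bar\Xi$ is rational, analytic continuation in $(\nu,\bar h)$ shows that the monodromy group preserves the line through $C$.

To be a product of $r$ decomposable $d$-vectors is a Zariski closed condition, so $C$ is such a product. By unique factorisation, the monodromy group permutes the corresponding $d$-dimensional subspaces of $H_1(\Sigma,\C)$. This contradicts Lemma \ref{mono}(i).
\end{proof}

\section{Irreducibility}

We return to the unscaled variables and identify a solution $x$ with the corresponding point of $U_0$. For a general solution, $K(x)=F$. An automorphism of a field extends to its algebraic closure, so we may assume that $E$ and the ambient field are algebraically closed. For a polynomial or variety over $E$, a superscript $\sigma$ means that $\sigma$ is applied to the coefficients.

\subsection{First integrals}

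\begin{lemma}\label{noint}
If $x$ is a solution with $\trdeg_EE(x)=2m$, then every element of $E(x)$ fixed by $\sigma$ lies in $E$.
\end{lemma}

\begin{proof}
Suppose that $g\in E(x)\setminus E$ is fixed. Let $K'$ be the algebraic closure of $K$ in $E$, and let $F'=K'(x)$. The differential $\delta g\in V\otimes E(x)$ is nonzero and fixed by $\sigma$. So the smallest subspace $S$ of $V\otimes F'$ with $\delta g\in S\otimes_{F'}E(x)$ is nonzero and invariant. By Proposition \ref{var} it is the whole space. In other words, the $2m$ partial derivatives of $g$ are linearly independent over $F'$.

Let $E^*$ be the fraction field of the tensor product over $K'$ of $2m$ copies $E_i$ of $E$. This is a difference field. Let $g_i\in E_i(x)\subset E^*(x)$ be the copies of $g$. The fields $E_i(x)$ are linearly disjoint over $F'$, so the Jacobian determinant of $g_1,\dots,g_{2m}$ is not zero.

Let $\Phi_k$ be the map given by $2k$ steps of (\ref{hier}). Since $\sigma^kg_i=g_i$, the graph $x'=\Phi_k(x)$ satisfies
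\[
g_i^{\sigma^k}(x')=g_i(x),\qquad i=1,\dots,2m .
\]
By the Jacobian condition, the graph is an irreducible component of the variety defined by these equations. Their degrees do not depend on $k$. By B\'ezout's inequality, the degree of the graph is bounded, and hence so is the degree of $\alpha_{2k}$ as a function of $x$. This contradicts Theorem \ref{degrees}, which applies because $\kappa$ is an indeterminate.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The use of jets in the second case below follows Pillay and Ziegler \cite{PZ}.

Suppose that the theorem is false. Among all general solutions $x$ and difference fields $E$ with $0<d=\trdeg_EE(x)<2m$, choose a pair for which $d$ is largest. Let $Z$ be the irreducible variety over $E$ with generic point $x$. Since $x$ is general, $\Phi$ is a local isomorphism at $x$, and it maps $Z$ birationally onto $Z^\sigma$.

Let $w$ be a finite tuple that generates the field of definition of $Z$ over $K$. As $\Phi$ is defined over $K$, we have $\sigma K(w)=K(w)$. So we may replace $E$ by the algebraic closure of $K(w)$.

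\medskip\noindent
\emph{Case 1: $w$ is algebraic over $F$.} Then $E(x)$ is algebraic over $F$. The differentials at $x$ of the equations of $Z$ span an invariant subspace of $V\otimes E(x)$ of dimension $2m-d$. This contradicts Proposition \ref{var}.

\medskip\noindent
\emph{Case 2: $w$ is not algebraic over $F$.} Let $J_N$ be the space of $N$-jets of functions at the $F$-point $x$ of affine space. It is finite-dimensional over $F$, and $f\mapsto f^\sigma\circ\Phi$ defines an invertible action of $\sigma$ on it. The jets of the functions that vanish on $Z$ form an invariant subspace $S_N$ of $J_N\otimes E(x)$.

Choose $d_0$ such that the ideal of $Z$ is generated in degrees at most $d_0$. By Krull's intersection theorem, we can choose $N$ so that a polynomial of degree at most $d_0$ vanishes on $Z$ if and only if its jet lies in $S_N$. Then the field of definition of $S_N$ over $F$ is $F(w)$.

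Adjoin to $E(x)$ a matrix $P$ of indeterminates, and define $\sigma P$ so that the columns of $P$ are a basis of $J_N\otimes F(P)$ fixed by $\sigma$. In this basis, the entries $k_1,\dots,k_l$ of the reduced echelon form of $S_N$ are fixed by $\sigma$. Moreover,
\[
F(P,k_1,\dots,k_l)=F(P,w).
\]
This field is not algebraic over $F(P)$. Let $k_1,\dots,k_r$, with $r\ge1$, be a transcendence basis. Let $E'$ be the algebraic closure of $F(P,k_1,\dots,k_{r-1})$, and let $E''$ be that of $E'(k_r)$. These are difference fields, and $E''$ contains $E$.

Let $x'$ be a generic point of $Z$ over $E''$, and set $\sigma x'=\Phi(x')$. This makes $E''(x')$ a difference field. The solution $x'$ is general, because it satisfies the same equations over $E$ as $x$.

The field $E''(x')$ has transcendence degree $d+1$ over $E'$, so $E'(x')$ has transcendence degree $d$ or $d+1$. If it were $d$, then $Z$ would be defined over $E'$. This would give $k_r\in F(P,w)\subset E'$, which is false. Hence
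\[
\trdeg_{E'}E'(x')=d+1,
\]
and $k_r$ is algebraic over $E'(x')$. By the choice of $d$, we must have $d+1=2m$.

The coefficients of the monic minimal polynomial of $k_r$ over $E'(x')$ are fixed by $\sigma$. They do not all lie in $E'$, since $k_r$ is transcendental over $E'$. This contradicts Lemma \ref{noint} and completes the proof. \qed

\subsection{Proof of Corollary \ref{tower}}

Suppose that $E_r$ contains a general solution $x$. Let $i$ be least such that $x$ is algebraic over $E_{i+1}$. By Theorem \ref{main}, $x$ has transcendence degree $2m$ over $E_i$. So $E_{i+1}$ must be generated by a solution $y$ of a linear system $\sigma y=Ly$.

Adjoin to $E_r$ a matrix $P$ of indeterminates with $\sigma P=LP$. The entries of $P^{-1}y$ are fixed by $\sigma$. Adjoining them to $E_i(P)$ one at a time gives a chain of difference fields. Along this chain, the transcendence degree of $x$ falls from $2m$ to $0$ by at most one at each step. It therefore takes the value $2m-1$, contrary to Theorem \ref{main}. \qed

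\section{Discussion}

Theorems \ref{main} and \ref{degrees} confirm the proposal of \cite{CJ} for the whole hierarchy. Each member confines its singularities and has quadratic degree growth. Its general solution cannot be reduced to equations of lower order or to linear equations, and by Lemma \ref{noint} it admits no rational first integral, whatever functions of $n$ from a difference field are allowed as coefficients. When $c=0$ one may prefer to work with the shift by one step. The conclusions still hold, because a field stable under that shift is stable under its square.

The condition $a\ne0$ in Theorem \ref{main} is necessary. If $a=0$, the coefficients of $H_n$ in (\ref{Q}) are first integrals.

The restriction to the general solution cannot simply be dropped either. For $m=1$ and $a+2c=0$, equation (\ref{hier}) is satisfied by the solutions of the first-order system
\[
\alpha_{2k}\alpha_{2k-1}=\zeta_{2k},\qquad \alpha_{2k+1}=-t_0-\alpha_{2k}.
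\]
We have not classified such special solutions for higher $m$. Nor do our theorems imply irreducibility of the continuum limits found in \cite{CJ}, since irreducibility need not survive a limit.

\end{document}
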